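\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\dist}{dist}

\title[Failure of the LYZ correspondence]{Destabilizing Divisors and the Failure of the LYZ Correspondence at Large Complex Structure}
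\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a semi-flat Calabi--Yau manifold, the LYZ equation is mirror to the
special Lagrangian equation. We show that this correspondence can fail in
the large complex structure limit of compact Calabi--Yau manifolds, even
over a region where the Ricci-flat metrics become semi-flat. In every
dimension, it fails for stable supercritical classes near the boundary of
stability whenever a destabilizing divisor crosses that region. For a
polarized degeneration of Kummer surfaces we describe the failure. The
curvature concentrates along straight segments in the base, and the
limiting Lagrangian acquires a vertical part which is not special.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact K\"ahler manifold $(M,\omega)$ of dimension $n\ge2$. A
closed real $(1,1)$-form $\chi$, with eigenvalues $\lambda_i$ relative to
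$\omega$, solves the Leung--Yau--Zaslow (LYZ) equation with phase
$\theta\in(0,n\pi)$ if
\begin{equation}\label{eq:LYZ}
 \sum_{i=1}^n\arccot\lambda_i=\theta .
\end{equation}
This is also known as the deformed Hermitian--Yang--Mills equation. The
phase is supercritical when $\theta<\pi$, and we then put
\[
 G_p(\chi)=\Rea(\chi+\ii\omega)^p-\cot\theta\,\Ima(\chi+\ii\omega)^p .
\]

On a fixed manifold the supercritical theory is now well developed. After
the work of Jacob--Yau~\cite{JY} and Collins--Jacob--Yau~\cite{CJY},
solvability was characterized by intersection numbers of the forms $G_p$
by Chen~\cite{Chen} and Chu--Lee--Takahashi~\cite{CLT}; see also
Fu--Li--Zhang--Zhang~\cite{FLZZ1}. At the boundary of stability,
Murakami~\cite{Mur} constructed weak solutions.
Fu--Yau--Zhang--Zhang~\cite{FYZZ} proved that there are only finitely many
\emph{destabilizing} prime divisors, that is, prime divisors $D$ with
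$\int_DG_{n-1}(\chi)=0$. Given a smooth semisubsolution, they found a
bounded solution which is smooth off these divisors. Null loci of
arbitrary codimension are treated in~\cite{FLZZ2}.

This paper concerns the property for which the equation was introduced.
Write $z=x+\ii y\in\C^n$ and $dd^c=2\ii\partial\bar\partial$, so that
$dd^cv=\sum v_{kl}\,dx_k\wedge dy_l$ for a function $v(x)$. Let
$\omega=dd^cv$ be such a \emph{semi-flat} metric over $U\subset\R^n$. Its
mirror is a torus quotient of $T^*U$, with holomorphic volume form
\[
 \Omega=\bigwedge_{k=1}^n\bigl(dp_k+\ii\,d(\partial_kv)\bigr).
\]
Leung--Yau--Zaslow~\cite{LYZ} showed that $\chi=dd^cw(x)$ solves
\eqref{eq:LYZ} exactly when the section $p=\nabla w$ is special Lagrangian
with phase $\theta$. Compact Calabi--Yau manifolds are in general not
semi-flat. Their Ricci-flat metrics become so, over part of the base, in
the large complex structure limit~\cite{SYZ,GW,OO,Li}. This suggests the
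following formulation.

\begin{definition}\label{def:chart}
Let $U\subset\R^n$ be open and convex, let $\Gamma\subset\R^n$ be a
lattice, and let $\e_j\to0$. Suppose that compact K\"ahler manifolds
$(M_j,\omega_j)$ are equipped with holomorphic open embeddings
\[
 (U+\ii\R^n)/\ii\e_j\Gamma\longrightarrow M_j .
\]
We pull back forms and currents to $U+\ii\R^n$.
\begin{enumerate}
\item The $\omega_j$ are \emph{asymptotically semi-flat over $U$} if
$\omega_j\to dd^cv$ in $C^\infty_{\rm loc}$, where $v=v(x)$ and $D^2v>0$.
\item The \emph{LYZ correspondence holds over $U$} for solutions $\chi_j$
of \eqref{eq:LYZ} if a subsequence converges in $C^\infty_{\rm loc}$ to
$dd^cw$ for some $w=w(x)$.
\item Divisors $D_j\subset M_j$ \emph{cross $U$} if $\e_j[D_j]\to dd^cf$
weakly, where $f=f(x)$ is convex, piecewise affine and not affine.
\end{enumerate}
\end{definition}

In (2) the graph of $\nabla w$ is special Lagrangian. Condition (3) says
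that the tropical limit of the divisors meets $U$.

Does the correspondence hold wherever the metrics are asymptotically
semi-flat? We know of no published conjecture in exactly these words, but
this is the direct asymptotic form of~\cite{LYZ}. For Yang--Mills
connections, Fukaya~\cite{Fuk} conjectured that curvature concentrates
only over a set of codimension two in the base.
Datar--Jacob--Zhang~\cite{DJZ} proved a version of this on collapsing K3
surfaces. We show that for the LYZ equation the answer is negative, and
that concentration occurs in codimension one.

Our first theorem says that the correspondence forces a uniform stability
margin, which solvability does not.

\begin{theorem}\label{thm:gap}
Let $(M_j,\omega_j)$ be asymptotically semi-flat over $U$, let $D_j$ cross
$U$, and let $\Lambda>1$. There is $c=c(U,\Gamma,v,f,\Lambda)>0$ with the
following property. Suppose that $\chi_j$ solves \eqref{eq:LYZ} with phase
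$\theta\in[\Lambda^{-1},\pi-\Lambda^{-1}]$, that
\begin{equation}\label{eq:mass}
 \int_{M_j}G_1(\chi_j)\wedge\omega_j^{n-1}\le\Lambda\e_j^n,
\end{equation}
and that the LYZ correspondence holds over $U$. Then
\begin{equation}\label{eq:gap}
 \limsup_{j\to\infty}\ \e_j^{1-n}\int_{D_j}G_{n-1}(\chi_j)\ge c .
\end{equation}
\end{theorem}

In a polarized degeneration, $[\omega_j]$ and $[\chi_j]$ are $\e_j$ times
fixed classes, and $D_j$ is cut out by a fixed divisor $D$. Then
\eqref{eq:mass} holds uniformly on bounded sets of classes, and the left
side of \eqref{eq:gap} is a fixed intersection number. If $D$ crosses $U$
and destabilizes a supercritical boundary class, the correspondence
therefore fails for every stable class near that class.

We next show that this happens, and describe what replaces the special
Lagrangian section. Put
\[
 \Pi_\e=\Z^2+\ii\e\Z^2,\qquad A_\e=\C^2/2\Pi_\e .
\]
Let $\widetilde A_\e$ be the blow-up of $A_\e$ at its sixteen $2$-torsion
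points, with exceptional divisor $E$, and let
$X_\e=\widetilde A_\e/\pm1$. This is the Kummer surface of
$(\C^*/t^\Z)^2$ with $t=e^{-2\pi/\e}$, so $\e\to0$ is a maximal
degeneration of K3 surfaces. For a positive symmetric real $2\times2$
matrix $S$, write $\beta_S=\sum S_{kl}\,dx_k\wedge dy_l$. Let $\kappa(S,a)$
be the class on $X_\e$ whose pullback to $\widetilde A_\e$ is
$\e^{-1}[\beta_S]-a[E]$. It does not depend on $\e$, and it is rational if
$S$ and $a$ are. We shall see that it is K\"ahler when
\begin{equation}\label{eq:range}
 0<a<\lambda_{\min}(S).
\end{equation}
Let $\xi_\e(S,a)$ be the Ricci-flat K\"ahler form in $\e\kappa(S,a)$, given
by Yau's theorem~\cite{Yau}, and put $c(S,a)=\det S-a^2/2$. For
$\theta\in(0,\pi)$ and $\delta\in(0,1)$ define
\begin{equation}\label{eq:data}
 \omega_\e=\sin\theta\,\sqrt{\frac{c(S,a)}{c(I,\delta)}}\;\xi_\e(I,\delta),
 \qquad
 \chi_\e=\xi_\e(S,a)+\cot\theta\,\omega_\e .
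\end{equation}
By the two-dimensional reduction of Jacob--Yau~\cite{JY}, $\chi_\e$ is the
solution of \eqref{eq:LYZ} in its class with respect to the Ricci-flat
metric $\omega_\e$. Suppose that $S,a,\delta$ are rational and that
$\theta$ lies in a suitable dense set, which contains $\pi/2$. After a
common rescaling, $\chi_\e$ is then the curvature of a fixed line bundle,
and $[\omega_\e]$ is a multiple of a fixed polarization.

Averaging a potential of $\chi_\e$ over the fibres $\{x=\text{const}\}$
gives a function $w_\e(x)$. The graph of $\nabla w_\e$ is the LYZ
transform of the averaged connection.

\begin{theorem}\label{thm:wall}
Let $S=I$, and let $\ell$ be a compact segment in
$(0,\frac12)\times\{0\}$. There are a convex neighbourhood $U$ of $\ell$
and numbers $a_0<1$, $\delta_0>0$ such that the following holds for
$a\in(a_0,1)$, $\delta\in(0,\delta_0)$ and $\theta\in(0,\pi)$. Every
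sequence $\e_j\to0$ has a subsequence along which:
\begin{enumerate}
\item[(i)] the metrics $\omega_\e$ are asymptotically semi-flat over $U$;
\item[(ii)] $w_\e$ converges locally uniformly on $U$ to a semiconvex
function $w$ which is differentiable at no point of $\ell$;
\item[(iii)] $\sup_{x\in W}|\chi_\e|_{\omega_\e}\to\infty$ for every open
set $W\subset U$ which meets $\ell$;
\item[(iv)] the limiting Lagrangian $\{(x,p):p\in\partial w(x)\}$ has a
part of positive area lying over $\ell$, and
$\Ima(e^{-\ii\theta}\Omega)$ has nonzero integral over this part.
\end{enumerate}
\end{theorem}

Thus the limit is neither a section nor special. We call such a segment a
\emph{wall}. The image in $X_\e$ of $\{z_2=0\}$ is a smooth rational curve
on which $\kappa(I,a)$ has degree $2(1-a)$. It becomes destabilizing at
$a=1$, and the walls of Theorem~\ref{thm:wall} lie on its tropical limit.

Walls do not require a nearly destabilizing curve crossing $U$. They occur
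throughout the range \eqref{eq:range}, for a reason which comes from the
geometry of numbers.

\begin{theorem}\label{thm:all}
Let $(S,a)$ satisfy \eqref{eq:range}, and let $\e_j\to0$. After passing to
a subsequence, there are a segment $\ell$, contained in a line of rational
slope through the origin, and a convex neighbourhood $U$ of $\ell$ with the
following property. For all sufficiently small $\delta$ and all
$\theta\in(0,\pi)$, assertions \textup{(i)--(iv)} hold along a further
subsequence.
\end{theorem}

\begin{corollary}\label{cor:dim}
Let $n\ge2$ and $\Theta\in(0,n\pi)$, with $(n,\Theta)\ne(2,\pi)$. There is
a maximal degeneration of compact Ricci-flat K\"ahler $n$-folds, carrying
LYZ solutions of phase $\Theta$, whose curvature blows up over a real
hypersurface in an asymptotically semi-flat region.
\end{corollary}

In the excluded case the equation is linear. For $n\ge3$ our examples are
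products. We do not determine the full set of walls, or prove that the
limit is independent of the subsequence. Nor do our results contradict
mirror symmetry. They show that the uncorrected transform of~\cite{LYZ}
does not produce the mirror special Lagrangian.

The closest earlier idea is that of Kontsevich--Soibelman~\cite{KS}. They
observed that the singular points of the limiting affine structure on a K3
surface can slide along their invariant lines. Heuristically, our walls
are the tracks of this motion between the two K\"ahler classes in
\eqref{eq:data}. The proofs do not use this picture.

For Theorem~\ref{thm:gap} we combine a pointwise inequality
from~\cite{FYZZ} with a logarithmic divergence of the kind used by
Heinz~\cite{Heinz} in dimension two. For the other theorems we follow
Li~\cite{Li} in averaging potentials over the fibres and in using Savin's
theorem~\cite{Savin}. The main analytic step is
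Proposition~\ref{prop:uniform}: the potentials converge uniformly on every
fibre over which their limit is differentiable. On such fibres we can
restrict to holomorphic curves and pass to the limit.

Section~\ref{sec:prelim} collects facts about the phase and about convex
functions, and Section~\ref{sec:gap} contains the proof of
Theorem~\ref{thm:gap}. Uniform estimates for the Kummer degeneration are
derived in Section~\ref{sec:estimates}. The walls are constructed in
Section~\ref{sec:walls}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A pointwise inequality}

The next lemma is a weaker form of an inequality in
\cite[Section~3]{FYZZ}. We include its short proof.

\begin{lemma}\label{lem:pointwise}
Let $\chi$ solve \eqref{eq:LYZ} with $\theta\in(0,\pi)$. Then
$\xi=\chi-\cot\theta\,\omega$ is positive, and every semipositive
$(1,1)$-form $\beta$ satisfies
\[
 n\,G_{n-1}(\chi)\wedge\beta\ge(\tr_\xi\beta)\,\omega^n .
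\]
\end{lemma}

\begin{proof}
Diagonalize $\chi$ in an $\omega$-unitary frame, and put
$\theta_i=\arccot\lambda_i$. Since $\theta_i<\theta$, we have $\xi>0$.
The left side equals $\sum_iT_i\beta_{i\bar i}\,\omega^n$, where
\[
 T_i=\frac{\sin\theta_i}{\sin\theta\prod_{k\ne i}\sin\theta_k},
 \qquad
 T_i(\lambda_i-\cot\theta)
 =\frac{\sin(\theta-\theta_i)}{\sin^2\theta\prod_{k\ne i}\sin\theta_k}.
\]
If $\theta-\theta_i\le\pi/2$, then
$\sin\theta_k\le\sin(\theta-\theta_i)$ for $k\ne i$. Otherwise
$\sin(\theta-\theta_i)\ge\sin\theta$. In both cases
$T_i(\lambda_i-\cot\theta)\ge1$.
\end{proof}

\subsection{Convex functions in the plane}

For a convex function $u$, let $\MA(u)(B)=|\partial u(B)|$ be its
Monge--Amp\`ere measure. We use the following classical facts;
see~\cite{Fig}. The measure $\MA(u)$ is weakly continuous under locally
uniform convergence. If $\MA(u)\ge c\,dx$ with $c>0$ on a domain in
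$\R^2$, then $u$ is strictly convex (Alexandrov's theorem). If
$\MA(u)=c\,dx$ there, then $u$ is smooth.

\begin{lemma}\label{lem:crease}
Let $u$ be strictly convex near a segment $\ell\subset\R^2$, and
differentiable at no point of $\ell$. Then $\MA(u)(\ell)>0$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ lies on the $x_1$-axis. The sets
$\{\operatorname{diam}\partial u\ge\eta\}$ are closed. By Baire's theorem,
one of them, with $\eta>0$, contains a subsegment $\ell'$. At all but
countably many $x\in\ell'$ the restriction $u|_{\ell'}$ is differentiable,
and then $\partial u(x)$ is a vertical segment of length at least $\eta$.
At any other interior point of $\ell'$, take limits from both sides. They
show that $\partial u(x)$ contains such segments above both one-sided
slopes, and hence above all intermediate slopes.

So $\partial u(\ell')$ meets $\{p_1=\sigma\}$ in a set of length at least
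$\eta$, for every $\sigma$ strictly between the extreme slopes of
$u|_{\ell'}$. These slopes are distinct by strict convexity.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $u$ be strictly convex and superlinear on $\R^2$. Suppose that
$\MA(u)=c\,dx$ on a punctured neighbourhood of $0$. Then the boundary of
$P=\partial u(0)$ contains no segment.
\end{lemma}

\begin{proof}
Normalize $u(0)=0$. The Legendre transform $u^*$ is nonnegative and $C^1$.
Both $u^*$ and $\nabla u^*$ vanish exactly on $P$. If the assertion fails,
we can choose Euclidean coordinates with
$[-2L,2L]\times\{0\}\subset P\subset\{p_2\le0\}$.

As $h\to0$, we have $|\nabla u^*|=o(1)$ and $0\le u^*\le o(h)$ on
$[-2L,2L]\times[0,h]$. By convexity, $|\partial_1u^*|=o(h)$ on
$R=[-L,L]\times[h/2,h]$. Hence $B=\nabla u^*(R)$ has area $o(h)$. It lies
in a small punctured neighbourhood of $0$, and $R\subset\partial u(B)$.
Thus $Lh=|R|\le c|B|=o(h)$, a contradiction.
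\end{proof}

Let $K\subset\R^2$ be a convex body symmetric about $0$, with polar body
$K^\circ$. Mahler's inequality~\cite{Mah} states that
$|K|\,|K^\circ|\ge8$. Minkowski's theorem states that $|K|\le4$ if the
interior of $K$ contains no nonzero point of $\Z^2$. If equality holds in
Minkowski's theorem, the translates $K+2\Z^2$ tile the plane, so $K$ is a
polygon.

\subsection{Small perturbations}

We need the following case of Savin's theorem \cite[Theorem~1.1]{Savin},
combined with Schauder estimates.

\begin{proposition}\label{prop:savin}
Let $R$ be a real quadratic polynomial on $\C^2$ with $dd^cR>0$. There is
$\sigma>0$, depending only on upper and lower bounds for $dd^cR$, with the
following property. Let $\Phi$ be smooth and plurisubharmonic on a ball
$B_r$, with $(dd^c\Phi)^2=(dd^cR)^2$ and $|\Phi-R|\le\sigma r^2$. Then on
$B_{r/2}$ we have $\frac12dd^cR\le dd^c\Phi\le2dd^cR$, and all derivatives
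of $\Phi-R$ are bounded in terms of $r$ and the bounds for $dd^cR$.
\end{proposition}

\section{Destabilizing divisors in the semi-flat region}\label{sec:gap}

Write $x=(x',\tau)\in\R^{n-1}\times\R$, and let $D'^2$ denote the Hessian
in $x'$. For $\omega=dd^cv$ and $\chi=dd^cw$, put $\gamma=w+\ii v$ and
\[
 T=\Rea\det D'^2\gamma-\cot\theta\,\Ima\det D'^2\gamma .
\]
Then $G_{n-1}(\chi)\wedge dx_n\wedge dy_n=(n-1)!\,T\,dV$.

\begin{lemma}\label{lem:slice}
Let $B=B'\times(-r,r)$, where $B'$ is a ball. Let $v$ be smooth on
$\overline B$ with $D^2v>0$, and let $0\le\zeta\in C_c^\infty(B')$ be
nonzero. Suppose that $w$ is smooth, that $dd^cw$ solves \eqref{eq:LYZ}
with $\theta\in[\Lambda^{-1},\pi-\Lambda^{-1}]$, and that
$u=w-\cot\theta\,v$ satisfies $|\nabla u|\le\Lambda$ on $B$. Then
\[
 I(\tau):=\int_{B'}\zeta(x')\,T(x',\tau)\,dx'
\]
satisfies $I(0)\ge c(B,v,\zeta,\Lambda)>0$.
\end{lemma}

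\begin{proof}
We first show that $|I'|\le C$. A cofactor matrix of a Hessian is
divergence free, so
\[
 \frac{d}{d\tau}\int\zeta\det D'^2\gamma\,dx'
 =\int\gamma_\tau\sum_{k,l}(\cof D'^2\gamma)_{kl}\,\zeta_{kl}\,dx' .
\]
Here $\gamma=u+(\cot\theta+\ii)v$, so $\gamma_\tau$ is bounded. Both $u$
and $v$ are convex. Putting $H=D'^2(u+v)$, we can therefore write
$D'^2\gamma=H^{1/2}NH^{1/2}$ with $|N|\le C$. It follows that
\[
 |\cof D'^2\gamma|\le C\tr\cof H\le C\det(\mathrm{Id}+H).
\]
The integral of the last determinant is the volume of the image of the
bounded injective map $x'\mapsto x'+\nabla'(u+v)$. Hence $|I'|\le C$.

Apply Lemma~\ref{lem:pointwise} with $\beta=dx_n\wedge dy_n$. It gives
\[
 T\ge u^{nn}\det D^2v\ge\frac{\det D^2v}{u_{\tau\tau}} .
\]
By the Cauchy--Schwarz inequality,
\[
 \Bigl(\int\zeta\,dx'\Bigr)^2\le C\,I(\tau)\int\zeta\,u_{\tau\tau}\,dx' .
\]
Divide by $I(\tau)$, integrate over $(0,r)$, and use $|u_\tau|\le\Lambda$.
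We obtain
\[
 \int_0^r\frac{d\tau}{I(0)+C\tau}\le\int_0^r\frac{d\tau}{I(\tau)}\le C' .
\]
The left side diverges as $I(0)\to0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Choose a point of $U$ near which $f$ is the maximum of two distinct affine
functions. After a Euclidean change of coordinates this point is $0$, and
$dd^cf=\mu\,\delta_{\{\tau=0\}}\,dx_n\wedge dy_n$ near it, with $\mu>0$.
Pass to a subsequence with $\chi_j\to dd^cw$, and put
$u=w-\cot\theta\,v$.

The integrand in \eqref{eq:mass} is positive, and the fibres have volume
$\e_j^n\operatorname{covol}\Gamma$. Thus $\int\Delta u\le C$ on a fixed
ball around $0$. Subtract the tangent plane at $0$ from $u$; this does not
change $T$. The spherical means of the nonnegative convex function $u$ are
then bounded. Hence $|\nabla u|\le C$ on a fixed smaller cylinder $B$.

Fix $\zeta$ as in Lemma~\ref{lem:slice} with $\zeta\le1$. Extend it to
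$\widetilde\zeta\in C_c^\infty(B)$ with $0\le\widetilde\zeta\le1$. The
forms $G_{n-1}(\chi_j)$ are positive and converge smoothly over $B$.
Therefore
\[
 \e_j^{1-n}\int_{D_j}G_{n-1}(\chi_j)
 \ge\e_j^{1-n}\int_{D_j}\widetilde\zeta\,G_{n-1}(\chi_j)
 \longrightarrow(n-1)!\,\mu\,\operatorname{covol}(\Gamma)\,I(0).
\]
Lemma~\ref{lem:slice} completes the proof.
\end{proof}

\section{Uniform estimates for the Kummer degeneration}\label{sec:estimates}

In this section $(S,a)$ satisfies \eqref{eq:range} and $\e\le1$. We write
$\lambda=\lambda_{\min}(S)$, $c=c(S,a)$, $\beta=\beta_I$ and
$q(x)=\frac12x\cdot Sx$. We also put $d(z)=\dist(z,\Pi_\e)$. Constants are
independent of $\e$ unless we say otherwise.

\subsection{A logarithmic barrier}

For $\zeta\in\C$ with $s=\Rea\zeta$, and $t=e^{-2\pi/\e}$, define
\[
 G(\zeta)=\frac{s-s^2}{2}+\frac{\e}{2\pi}
 \Bigl(\sum_{k\ge0}\log|1-t^ke^{-2\pi\zeta/\e}|
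 +\sum_{k\ge1}\log|1-t^ke^{2\pi\zeta/\e}|\Bigr).
\]
This function is even and $(\Z+\ii\e\Z)$-periodic. It satisfies
$dd^cG=\e\sum_p\delta_p-dx\wedge dy$, the sum being over the lattice. For
$0\le s\le\frac12$, the terms other than $\log|1-e^{-2\pi\zeta/\e}|$ in
the bracket have bounded sum. Set
\[
 g(z)=\frac{\e}{4\pi}\log\bigl(e^{4\pi G(z_1)/\e}+e^{4\pi G(z_2)/\e}\bigr).
\]
Then $g$ is smooth off $\Pi_\e$, and near $\Pi_\e$ it differs from
$\frac{\e}{2\pi}\log d$ by a bounded function. Moreover,
\begin{equation}\label{eq:g}
 \beta+dd^cg\ge0,\qquad g\le C,\qquad g\ge-C\e\ \text{ on }\{d\ge\e\},
\end{equation}
and the $L^1$ norm of $g$ on any unit ball is at most $C$.

On $\widetilde A_\e$ the form $\beta+dd^cg-\e[E]$ is smooth and
semipositive, and its restriction to $E$ is positive. Hence
\[
 (\beta_S-a\beta)+a(\beta+dd^cg-\e[E])
\]
is a K\"ahler form. It represents the pullback of $\e\kappa(S,a)$ under the
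finite map $\widetilde A_\e\to X_\e$. By the numerical criterion
of~\cite{DP}, $\kappa(S,a)$ is K\"ahler.

Pull $\xi=\xi_\e(S,a)$ back to $\C^2\setminus\Pi_\e$, and write
\[
 \xi=dd^c\Phi,\qquad\Phi=q+\varphi .
\]
Here $\varphi-ag$ is smooth on $\widetilde A_\e$, so $\Phi$ extends to a
plurisubharmonic function on $\C^2$. Translations by $\Pi_\e$ act on
$X_\e$ and preserve $\kappa(S,a)$. By uniqueness of the Ricci-flat metric,
$\varphi$ is even and $\Pi_\e$-periodic. We normalize it to have mean
zero.

The form $dz_1\wedge dz_2$ descends to a nowhere vanishing holomorphic
form on $X_\e$. Comparing total volumes gives
\begin{equation}\label{eq:MA}
 \xi^2=c\,\beta^2\quad\text{on }\C^2\setminus\Pi_\e .
\end{equation}
In particular, the forms \eqref{eq:data} satisfy
$(\chi_\e-\cot\theta\,\omega_\e)^2=\csc^2\theta\,\omega_\e^2$ and
$\chi_\e>\cot\theta\,\omega_\e$. This is \eqref{eq:LYZ} for $n=2$.

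\subsection{Fibrewise averages}

Let $u_\e(x)$ be the average, and $M_\e(x)$ the maximum, of
$\Phi(x+\ii y)$ over $y$.

\begin{lemma}\label{lem:average}
The functions $u_\e$ and $M_\e$ are convex and even. The functions
$u_\e-q$ and $M_\e-q$ are $\Z^2$-periodic, uniformly bounded and uniformly
Lipschitz. Moreover,
\begin{equation}\label{eq:average}
 u_\e\le M_\e\le u_\e+C\e,\qquad\MA(u_\e)\ge c\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Both functions are plurisubharmonic and independent of $y$, hence convex.
A periodic function with Hessian at least $-S$ is Lipschitz, with a
constant depending only on $S$.

Suppose that $\Phi(z_0)=M_\e(x_0)$, where $x_0=\Rea z_0\in[0,1]^2$. On
$B_{2\e}(z_0)$ the function $M_\e(x_0)+C\e-\Phi$ is nonnegative. By the
submean inequality its average is at most $C\e$. This ball contains the
product of $B_\e(x_0)$ with a full period in $y$. Since $u_\e$ is
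Lipschitz, we get $M_\e(x_0)-u_\e(x_0)\le C\e$. The uniform bounds follow
because $u_\e-q$ has mean zero.

Off $\Z^2$, the matrix $D^2u_\e$ is the fibre average of the Hermitian
matrix of $\xi$. So $\det D^2u_\e\ge c$ there, by \eqref{eq:MA} and
concavity of $\det^{1/2}$.
\end{proof}

In particular, $\varphi\le C$, and the fibre average of $|\Phi-u_\e|$ is
at most $C\e$.

\subsection{The $C^0$ and Laplacian estimates}

Fix $b\in(a,\lambda)$, and put $\eta=\lambda-b$ and $\psi=\varphi-bg$.
Then $\psi\to+\infty$ at $\Pi_\e$, and
\begin{equation}\label{eq:strict}
 dd^c\psi=\xi-(\beta_S+b\,dd^cg)\le\xi-\eta\beta .
\end{equation}
Let $N$ be the supremum of the $L^1$ norms of $\psi$ over unit balls in
$\C^2$. By \eqref{eq:g} and Lemma~\ref{lem:average}, $N\le C$.

\begin{lemma}\label{lem:C0}
For $0<r\le1$ we have $\inf\psi\ge-Cr^2-Cr^{-4}N$. The constant depends
only on $S$ and a positive lower bound for $\eta$.
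\end{lemma}

\begin{proof}
We use B\l ocki's argument~\cite{Bl} on the universal cover, which does
not collapse. Let $\psi$ attain its minimum $m$ at $z_0$, and put
$h=\psi+\frac\eta4|z-z_0|^2$. By \eqref{eq:strict}, $dd^ch\le\xi$.

For each $p\in\R^4$ with $|p|<\eta r/8$, the function $h-p\cdot(z-z_0)$
attains its minimum over $\overline B_r(z_0)$ at an interior point outside
$\Pi_\e$. At such a point $\psi\le m+\eta r^2/8$ and $D^2h\ge0$. For a
nonnegative real Hessian, the real determinant is bounded by a constant
times the square of the complex one. Thus $\det D^2h\le C$ there, by
\eqref{eq:MA}. By the area formula, these points form a set of measure at
least $C^{-1}r^4$. Integrating $|\psi|$ over this set proves the lemma.
\end{proof}

\begin{lemma}\label{lem:C2}
On $\{d\ge\e\}$ we have $|\varphi|\le C$ and $\tr_\beta\xi\le e^{C/\e}$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:C0} and \eqref{eq:g}. For the
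second, put $L=\tr_\xi dd^c$. Since $\beta$ is flat and \eqref{eq:MA}
holds, Yau's computation~\cite{Yau} gives $L\log\tr_\beta\xi\ge0$. By
\eqref{eq:strict},
\[
 L\psi\le2-\eta\tr_\xi\beta=2-\frac\eta c\tr_\beta\xi .
\]
Let $A=6\pi/((b-a)\e)$. For fixed $\e$, near $\Pi_\e$ we have
$A\psi=-3\log d+O(1)$. We also have $\tr_\beta\xi=O(d^{-2})$, because
$\xi$ is smooth on $\widetilde A_\e$. Hence $\log\tr_\beta\xi-A\psi$
attains its maximum outside $\Pi_\e$. At that point
$\tr_\beta\xi\le2c/\eta$. Consequently
\[
 \log\tr_\beta\xi\le C+A(\psi-\inf\psi),
\]
and $\psi-\inf\psi\le C$ on $\{d\ge\e\}$.
\end{proof}

\subsection{The background metric}

\begin{proposition}\label{prop:background}
For every $\rho>0$ there is $\delta_0>0$ with the following property. If
$0<\delta<\delta_0$, then every sequence $\e_j\to0$ has a subsequence
along which the potentials $\Phi$ of $\xi_\e(I,\delta)$ converge smoothly
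over $\{\dist(x,\Z^2)>\rho\}$. The limit is a function of $x$ with
positive definite Hessian.
\end{proposition}

\begin{proof}
Take $S=I$, $a=\delta\le\frac14$ and $b=2\delta$. The constants in
Lemmas~\ref{lem:average} and~\ref{lem:C0} are then independent of
$\delta$. By \eqref{eq:average},
\[
 \Delta(u_\e-q)\ge2\sqrt c-2\ge-\delta^2 .
\]
The function $u_\e-q$ has mean zero on $\R^2/\Z^2$. By Green's formula,
its supremum and its $L^1$ norm are at most $C\delta^2$. Hence
$\varphi\le C(\delta^2+\e)$ and $N\le C(\delta+\e)$. Lemma~\ref{lem:C0}
with $r^6=\delta+\e$, together with \eqref{eq:g}, gives for small $\e$
\[
 |\varphi|\le C(\delta+\e)^{1/3}\quad\text{on }\{d\ge\e\}.
\]
When $\delta$ and $\e$ are small in terms of $\rho$,
Proposition~\ref{prop:savin} applies on balls of radius $\rho/2$ centred
over $\{\dist(x,\Z^2)>\rho\}$. We take for $R$ the sum of $\sqrt c\,q$ and
a suitable affine function. This gives uniform bounds for all derivatives,
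and a positive lower bound for $dd^c\Phi$. Any limit is independent of $y$
because the periods tend to zero.
\end{proof}

\section{Walls and the limiting Lagrangian}\label{sec:walls}

Let $\e_j\to0$, and write $\Phi_j,u_j,M_j$ for the corresponding
functions. By Lemma~\ref{lem:average} we may assume that $u_j$ and $M_j$
converge uniformly to a function $u$. We call $u$ a \emph{limit potential}
for $(S,a)$. It is convex and even, $u-q$ is periodic, and
\begin{equation}\label{eq:limit}
 \MA(u)\ge c\,dx,\qquad\MA(u)\bigl([0,1)^2\bigr)=\det S .
\end{equation}
The second identity holds for smooth periodic perturbations of $q$ by
Stokes' theorem, and passes to the limit. By Alexandrov's theorem, $u$ is
strictly convex.

\subsection{Convergence at points of differentiability}

A priori $\Phi_j$ could lie far below its fibre average along a thin set,
such as a holomorphic curve. We show that this can only happen over points
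where $u$ has a corner.

\begin{proposition}\label{prop:uniform}
Suppose that $u$ is differentiable at $x_0\notin\Z^2$. If
$\Rea z_j\to x_0$, then $\Phi_j(z_j)\to u(x_0)$.
\end{proposition}

\begin{proof}
Let $l(x)$ be the tangent plane of $u$ at $x_0$, and put $x_j=\Rea z_j$.
Since $\Phi_j-l$ is plurisubharmonic, the function
\[
 m_j(r)=\max_{|z-z_j|\le r}(\Phi_j-l)
\]
is convex in $\log r$. The ball of radius $\e_j$ contains a full period in
$y$, so
\[
 m_j(\e_j)\ge(M_j-l)(x_j)=o(1).
\]
Subgradients of $M_j$ at points tending to $x_0$ converge to
$\nabla u(x_0)$. Hence
\[
 m_j(2\e_j)\le(M_j-l)(x_j)+o(\e_j),
\]
and so $m_j(2\e_j)-m_j(\e_j)=o(\e_j)$. Fix a large constant $K$, and put
$r_j=e^{-K/\e_j}$. Convexity in $\log r$ gives
\[
 m_j(r_j)\ge m_j(\e_j)-o(\e_j)\log(\e_j/r_j)\ge-o(1).
\]

By Lemma~\ref{lem:C2} and the interior gradient estimate for the
Laplacian, $|\nabla\Phi_j|\le e^{C/\e_j}$ over a fixed neighbourhood of
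$x_0$. If $K>C$, it follows that
\[
 (\Phi_j-l)(z_j)\ge m_j(r_j)-o(1)\ge-o(1).
\]
The opposite inequality follows from $\Phi_j\le M_j$.
\end{proof}

Corners of $u$ are in fact the only obstruction to smooth convergence.

\begin{corollary}
If $u$ is differentiable on an open set $W\subset\R^2\setminus\Z^2$, then
$u$ is smooth on $W$ and $\Phi_j\to u$ in
$C^\infty_{\rm loc}(W+\ii\R^2)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:uniform}, the convergence is locally uniform. The
Bedford--Taylor convergence theorem~\cite{BT} gives
$(dd^cu)^2=c\beta^2$, that is, $\MA(u)=c\,dx$ on $W$. So $u$ is smooth.
Now apply Proposition~\ref{prop:savin} on small balls, taking for $R$ the
second order Taylor polynomial of $u$.
\end{proof}

\subsection{Restriction to holomorphic cylinders}

For a primitive vector $e\in\Z^2$, put
\[
 F_j(s)=\frac1{\e_j}\int_0^{\e_j}\Phi_j\bigl((s+\ii\tau)e\bigr)\,d\tau .
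\]
The function $\zeta\mapsto\Phi_j(\zeta e)$ is subharmonic, even and
$\ii\e_j$-periodic. Its Laplacian has an atom of mass $a\e_j$ at $0$.
Hence $F_j$ is convex and even, and its slope jumps by at least $a$ at
$0$. Therefore
\begin{equation}\label{eq:slope}
 F_j'\ge a/2\quad\text{on }(0,\infty).
\end{equation}
Since $\Phi_j\le M_j$, we always have $\limsup F_j(s)\le u(se)$. By
Proposition~\ref{prop:uniform},
\begin{equation}\label{eq:restrict}
 F_j(s)\to u(se)\quad\text{if $u$ is differentiable at }se\notin\Z^2 .
\end{equation}

\begin{proposition}\label{prop:near}
For every $\eta\in(0,\frac12)$ there is $a_0<1$ with the following
property. If $a\in(a_0,1)$, then no limit potential for $(I,a)$ is
differentiable at a point $(s,0)$ with $0<s\le\frac12-\eta$.
\end{proposition}

\begin{proof}
Take $e=(1,0)$. Periodicity gives $F_j'(s+1)=F_j'(s)+1$. Together with
evenness and \eqref{eq:slope}, this yields $a/2\le F_j'\le1-a/2$ on
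$(0,1)$. Thus $F_j(s)-s/2$ has oscillation at most $1-a$ on $[0,1]$.

The function $\widetilde u(s)=u(s,0)-s/2$ is convex and symmetric about
$\frac12$. Suppose that $u$ is differentiable at $(s,0)$, where
$0<s\le\frac12-\eta$. Then \eqref{eq:restrict} gives
\[
 \widetilde u(\tfrac12)\ge\limsup\bigl(F_j(\tfrac12)-\tfrac14\bigr)
 \ge\widetilde u(s)-(1-a).
\]
Hence $\widetilde u$ has oscillation at most $1-a$ on
$[\frac12-\eta,\frac12+\eta]$.

If this happened for a sequence $a\to1$, a subsequence of the limit
potentials would converge to a convex function which is affine on a
segment. Its Monge--Amp\`ere measure would be at least $\frac12dx$, by
\eqref{eq:limit}. This contradicts Alexandrov's theorem.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $u$ be a limit potential for any pair $(S,a)$ satisfying
\eqref{eq:range}. There are a primitive vector $e\in\Z^2$ and $s_0>0$ such
that $u$ is differentiable at no point $se$ with $0<s<s_0$.
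\end{proposition}

\begin{proof}
Suppose not. Let $P=\partial u(0)$. It is symmetric about $0$, and its
support function $h_P(e)$ is the directional derivative of $u$ at $0$.

For each primitive $e$ there is a sequence $s_k\downarrow0$ such that $u$
is differentiable at $s_ke$. By \eqref{eq:slope} and \eqref{eq:restrict},
\[
 u(s_ke)-u(s_le)\ge\frac a2(s_k-s_l)\qquad(l>k).
\]
Let $l\to\infty$, and then $k\to\infty$. This gives $h_P(e)\ge a/2$.

So the interior of the symmetric convex set $K=\{h_P\le a/2\}$ contains no
nonzero lattice point. By Minkowski's theorem, $|K|\le4$. In particular
$K$ is bounded, $P$ is a convex body, and $K=\frac a2P^\circ$. Mahler's
inequality now gives
\begin{equation}\label{eq:area}
 |P|\ge\frac8{|P^\circ|}=\frac{2a^2}{|K|}\ge\frac{a^2}2 .
\end{equation}
On the other hand, $\MA(u)\ge c\,dx+|P|\delta_0$ on $[0,1)^2$, where
$\delta_0$ is here the Dirac mass at the origin. By \eqref{eq:limit},
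\[
 |P|\le\det S-c=\frac{a^2}2 .
\]
Equality therefore holds throughout. It follows that $\MA(u)=c\,dx$ off
$\Z^2$, and that $|K|=4$. The latter forces $K$, and hence $P$, to be a
polygon. This contradicts Lemma~\ref{lem:edge}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:wall} and~\ref{thm:all}}

For Theorem~\ref{thm:wall}, choose $\eta$ with
$\ell\subset(0,\frac12-\eta]\times\{0\}$, and take $a_0$ from
Proposition~\ref{prop:near}. For Theorem~\ref{thm:all}, first pass to a
subsequence with a limit potential $u$. Then let $\ell$ be a short compact
subsegment, disjoint from $\Z^2$, of the segment given by
Proposition~\ref{prop:lattice}. In both cases $u$ is differentiable at no
point of $\ell$. Note that $u$ does not depend on $\delta$ or $\theta$.

Choose a convex neighbourhood $U$ of $\ell$, at positive distance from
$\Z^2$, which embeds in $(\R^2/2\Z^2)/\pm1$. Then
$(U+\ii\R^2)/2\ii\e\Z^2$ embeds in $X_\e$. For small $\delta$,
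Proposition~\ref{prop:background} gives (i), with a smooth limit potential
$v$. By \eqref{eq:data},
\[
 w_\e\longrightarrow w=u+\cot\theta\,v,
\]
which proves (ii).

Suppose that $|\chi_\e|_{\omega_\e}$ stayed bounded over an open set $W$
along a subsequence. Then $D^2u_\e$ would be locally bounded on $W$, so
$u$ would be differentiable there. Thus $W\cap\ell=\emptyset$, and (iii)
follows.

For (iv), put $p'=p-\cot\theta\,\nabla v$. In these coordinates the
limiting Lagrangian is the graph of $\partial u$, which is a Lipschitz
surface. We have $\cot\theta+\ii=e^{\ii\theta}/\sin\theta$ and
$\det D^2v=c\sin^2\theta$. Therefore
\[
 \Ima(e^{-\ii\theta}\Omega)
 =-\sin\theta\,\bigl(dp_1'\wedge dp_2'-c\,dx_1\wedge dx_2\bigr).
\]
The integral of this form over the part of the graph above $\ell$ is
$-\sin\theta\,\MA(u)(\ell)$. This is nonzero by Lemma~\ref{lem:crease}. In
particular, that part has positive area.\qed

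\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Take the product of an example from Theorem~\ref{thm:wall} with the torus
$\C^{n-2}/2(\Z^{n-2}+\ii\e\Z^{n-2})$, carrying its flat form $\beta'$. For
$\mu\in\R$, the form $\chi_\e+\mu\beta'$ solves \eqref{eq:LYZ} with respect
to $\omega_\e+\beta'$, with phase $\theta+(n-2)\arccot\mu$. Its curvature
blows up over $\ell\times\R^{n-2}$. This gives every phase in
$(0,(n-1)\pi)$. Changing the sign of the solution replaces a phase $\Theta$
by $n\pi-\Theta$, and gives the remaining ones.
\end{proof}

\end{document}
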